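\documentclass{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pa}{\partial}
\newcommand{\bkt}[1]{\langle #1\rangle}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{A Short Proof of Existence and Decay for Self-Similar Solutions to the 2D Hypodissipative Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Song constructed large forward self-similar solutions of the planar Navier-Stokes equations with dissipation $(-\Delta)^\alpha$, $\frac12<\alpha<1$. For $\alpha>\frac23$ they proved smoothness and pointwise decay of every profile in their class. We give a short, self-contained proof of this theorem based on the Duhamel formula for the profile. One application of H\"older's inequality replaces the weighted energy estimates, and the vorticity supplies the a priori bound, so no approximate problem is needed. The same proof removes the logarithmic loss for Lipschitz data and yields a smooth profile for every $\alpha\in(\frac12,1)$.
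\end{abstract}

\section{Introduction}
This paper concerns the planar Navier-Stokes system with fractional dissipation,
\begin{equation}\label{NS}
\pa_t u+u\cdot\nabla u+\nabla \mathsf p+\Lambda^{2\alpha}u=0,\qquad \dv u=0,\qquad u(\cdot,0)=u_0,
\tag{NS$_\alpha$}
\end{equation}
on $\R^2\times(0,\infty)$, where $\Lambda^{2\alpha}=(-\Delta)^\alpha$ and $\frac12<\alpha<1$. The rescalings $u\mapsto\lambda^{2\alpha-1}u(\lambda x,\lambda^{2\alpha}t)$ preserve the equations, and a solution fixed by all of them is called forward self-similar. Its datum is homogeneous of degree $1-2\alpha$. It can be written as $u(x,t)=t^{\frac1{2\alpha}-1}U(x/t^{\frac1{2\alpha}})$, where the profile $U$ solves
\begin{equation}\label{profile}
\Lambda^{2\alpha}U-\frac{2\alpha-1}{2\alpha}U-\frac1{2\alpha}y\cdot\nabla U+U\cdot\nabla U+\nabla P=0,\qquad \dv U=0.
\end{equation}
Hou and Song \cite{HS} constructed such profiles for data of any size and estimated them in the far field. Our purpose is to give a simpler proof of their theorem.

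\subsection{Main result}
Let $U_0:=e^{-\Lambda^{2\alpha}}u_0$. By a \emph{solution profile} we mean a divergence free field $U$ with $U-U_0\in H^\alpha(\R^2)$ that satisfies \eqref{profile} when tested against divergence free fields in $C_c^\infty(\R^2)$. The corresponding $u$ attains its datum in $L^2_{loc}$, because
\begin{equation}\label{trace}
\|u(t)-e^{-t\Lambda^{2\alpha}}u_0\|_{L^2}=t^{\frac{1-\alpha}{\alpha}}\|U-U_0\|_{L^2}.
\end{equation}

\begin{theorem}\label{main}
Let $\alpha\in(\frac12,1)$, and let $u_0\in C^{n,\beta}_{loc}(\R^2\setminus\{0\})$ be divergence free and $(1-2\alpha)$-homogeneous, where $n\in\mathbb Z_{\ge0}$, $\beta\in(0,1]$ and $m:=n+\beta\ge1$.

\noindent(i) There is a self-similar solution of \eqref{NS} with datum $u_0$ whose profile satisfies $U-U_0\in H^\alpha(\R^2)$. This profile is smooth, and for all $k\in\mathbb Z_{\ge0}$,
\begin{align}
|\nabla^kU(x)|&\le C(1+|x|)^{1-2\alpha-\min(k,m)},\label{estU}\\
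|\nabla^k(U-U_0)(x)|&\le C(1+|x|)^{1-4\alpha-\min(k,m-1)}.\label{estV}
\end{align}
(ii) If $\alpha\in(\frac23,1)$, then every solution profile is smooth and satisfies \eqref{estU} and \eqref{estV}.

\noindent In both parts, $C$ depends only on $u_0$, $k$, $\alpha$ and $m$.
\end{theorem}

\noindent\textit{Remarks.} Theorem \ref{main} contains all of \cite[Theorem 1.1]{HS}. The Lipschitz case there is $m=1$, and the $C^{1,\beta}$ case is $m=1+\beta$. For smooth data, take $m=k+1$ to estimate the $k$-th derivative.

The statement goes further in three respects. For Lipschitz data, \eqref{estV} has no factor $\log(2+|x|)$. For $C^{1,\beta}$ data, derivatives of $U-U_0$ gain a factor $(1+|x|)^{-\beta}$; some such gain is needed to deduce \eqref{estU} when $\beta>2\alpha-1$ and $k\ge2$. Finally, the profile in (i) is smooth even when $\alpha\le\frac23$. We make no claim about arbitrary solution profiles in that range.

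\subsection{Comparison with existing literature}
\subsubsection{Forward self-similar solutions}
Large self-similar solutions were first obtained by Jia and \v Sver\'ak \cite{JS}, for the 3D Navier-Stokes equations, by the Leray-Schauder method. Lai, Miao and Zheng \cite{LMZ19,LMZ21} treated fractional dissipation in 3D. The planar case $\alpha=1$ is due to Albritton, Guillod, Korobkov and Ren \cite{AGKR} and to Gui, Liu and Xie \cite{GLX}. For profiles constructed in an energy space, the usual route to decay is the weighted energy method of \cite{LMZ19}; see \cite{GLX,HS,LZZ}. A logarithmic loss for Lipschitz data appears in \cite{HS} and, in four dimensions, in \cite{LMZ26}.

The proof in \cite{HS} has four stages. Existence uses an added viscosity, an exhaustion by balls and a Bogovski\u\i{} correction of $U_0$. Smoothness uses energy estimates for mollified difference quotients. A first decay rate comes from two weighted energy estimates, with commutator bounds and $A_2$ weights. The final rates come from the Duhamel formula and fractional derivatives of the data. Of these tools we keep only the Duhamel formula and the fixed point theorem.

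Choi's paper on large self-similar Euler flows \cite{Choi} also contains an energy construction of hypodissipative profiles, in its Appendix B. We have seen only part of that paper. It may overlap with our Section \ref{Sec5}, and we claim no priority for the vorticity bound or for the existence of a smooth profile when $\alpha\le\frac23$.

\subsubsection{Origin of the tools}
We set up the fixed point problem as in \cite{JS,AGKR}. The regularity argument is the usual one for subcritical mild solutions, in the style of Kato \cite{Kato}. Improving a known decay rate by iterating the Duhamel formula is also standard \cite{Bran,JS,BP,HS}. The cancellation we use in the pressure is the one behind the double regularity of the pressure, due to Silvestre and Constantin (see \cite{Con}). It is used for another purpose in \cite{AGKR}.

Controlling large planar flows with scale-critical data through the vorticity goes back at least to \cite{GMO}; see \cite{AB} for large self-similar solutions of an active scalar equation. We use the positivity argument of C\'ordoba and C\'ordoba \cite{CC} and the frequency splitting of Nash \cite{Nash}. As explained in \cite{AGKR}, monotone vorticity functionals are generally unavailable for $\alpha=1$, where the initial vorticity is not locally integrable. That paper also observes that the scaling term in the profile equation is responsible for decay. Lemma \ref{hardy}, which we have not seen elsewhere, is an elementary inequality of Hardy type that expresses this principle.

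\subsection{Strategy of the proof}
Put $a:=2\alpha-1\in(0,1)$. We write \eqref{profile} as $U=U_0-T(U\otimes U)$, where $T$ is a Duhamel integral over times $0<s<1$. Its singularities are $(1-s)^{-1/(2\alpha)}$ and $s^{-a/\alpha}$, and both are integrable exactly when $\frac12<\alpha<1$. We study solutions in $L^p$ for $2/a<p<\infty$. These spaces contain $U_0$, and one of them contains $H^\alpha$ when $\alpha>\frac23$.

Since $T$ is smoothing, every such solution has bounded derivatives of all orders. The main observation is that $T$ also \emph{creates} decay: $|TF(x)|\le C\bkt x^{-1/p}\|F\|_{L^p}$ for large $p$. The reason is that $T$ averages dilates of $F$. The value $F(y)$ is carried along the segment $\{\lambda y:0<\lambda<1\}$, and $\lambda y$ is within unit distance of a remote point $x$ only for a set of $\lambda$ of measure $O(1/|x|)$. The equation is quadratic, so this small rate improves under iteration until it reaches \eqref{estU}. The identity $-\Delta P=\pa_iU_j\pa_jU_i$ then bounds $\nabla P$ without singular integrals, which gives \eqref{estV}.

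For existence, and for uniform constants, it remains to bound $\|U\|_{L^p}$. The initial vorticity has size $|x|^{-2\alpha}$ and so lies in $L^1+L^q$ for $q>1/\alpha$. The vorticity equation propagates this information to time one.

\smallskip
\noindent\textit{Organization of the paper.} Section \ref{Sec2} estimates $U_0$ and derives the integral equation. Section \ref{Sec3} proves smoothness and a first decay rate, and Section \ref{Sec4} obtains the final rates. Section \ref{Sec5} proves existence and concludes. The kernel bounds are checked in Appendix \ref{App}.

\smallskip
\noindent\textit{Notations.} We fix $u_0$ and $m$ as in Theorem \ref{main}. We write $\bkt x=(1+|x|^2)^{1/2}$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^2)}$ and $p'=p/(p-1)$. The Leray projection is $\PP$, and repeated indices are summed. Dilations are denoted by
\[
D^b_tF(x):=t^{-\frac b{2\alpha}}F\big(x/t^{\frac1{2\alpha}}\big),
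\]
so that $u(t)=D_t^aU$. For $\sigma\ge0$, $C^\sigma$ is the H\"older algebra of bounded functions, read as $W^{\sigma,\infty}$ when $\sigma$ is an integer. Constants may always depend on $\alpha$, on the exponents involved and on the order of differentiation.

\section{Preliminaries}\label{Sec2}
Let $H_t$ and $K_t$ be the convolution kernels of $e^{-t\Lambda^{2\alpha}}$ and $e^{-t\Lambda^{2\alpha}}\PP\dv$. One classical bound serves for both. Its proof is recalled in Appendix \ref{App}.

\begin{lemma}[Kernel bounds]\label{kernel}
For $G\in\{H,K\}$, $0<t\le1$, $k\ge0$ and $1\le\rho\le\infty$,
\begin{equation}\label{ker}
|\nabla^kG_t(x)|\le C\big(t^{\frac1{2\alpha}}+|x|\big)^{-3-k},\qquad
\|\nabla^kG_t\|_\rho\le Ct^{-\frac{3+k-2/\rho}{2\alpha}}.
\end{equation}
\end{lemma}

For $b,r\ge0$, let $Y^b_r$ be the space of smooth functions $f$ such that
\[
|\nabla^kf(x)|\le C_k\bkt x^{-\min(b+k,\,r)}\qquad\text{for all }k\ge0.
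\]
Thus each derivative gains one power of decay, up to the cap $r$. With $V:=U-U_0$, the estimates \eqref{estU} and \eqref{estV} read
\begin{equation}\label{goal}
U\in Y^a_{a+m},\qquad V\in Y^{2a+1}_{2a+m}.
\end{equation}
By the definition and the Leibniz rule,
\begin{equation}\label{rules}
f,g\in Y^b_r\quad\Longrightarrow\quad \nabla f\in Y^{b+1}_r,\qquad fg\in Y^{2b}_{r+\min(b,r)}.
\end{equation}
Here and in all such implications below, each constant $C_k$ in the conclusion is bounded in terms of finitely many constants in the hypothesis.

We estimate convolutions at a point $x$ with $R:=|x|\ge1$ by a fixed splitting. Choose $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ on $B_{1/4}$. For a kernel $G$, set
\[
G^\near:=\chi(\cdot/R)\,G,\qquad G^\far:=G-G^\near,
\]
where $R$ is frozen when we differentiate. The value $G^\near*f(x)$ involves $f(y)$ only for $y\in B_{R/2}(x)$, where $|y|\ge R/2$. The kernels $H_t^\near$ and $K_t^\near$ satisfy \eqref{ker} uniformly in $R$.

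For the far part, suppose that $|\nabla^jG(z)|\le C_j|z|^{-d-j}$ for all $j$, and that $|f(y)|\le M|y|^{-c}$ with $0\le c<2$. Then $G^\far$ obeys bounds of the same form, and $R+|y|\le9|x-y|$ on the support of $G^\far(x-\cdot)$. Hence, if $d+k\ge3$,
\begin{equation}\label{far}
|\nabla^kG^\far*f(x)|\le CM\int_{\R^2}(R+|y|)^{-d-k}|y|^{-c}\,dy\le CMR^{2-d-k-c}.
\end{equation}

\begin{lemma}[The linear profile]\label{U0}
The field $U_0$ is divergence free and belongs to $Y^a_{a+m}$. In particular, $\nabla U_0\in L^2$, and $U_0\in L^p$ for $2/a<p\le\infty$.
\end{lemma}
\begin{proof}
We have $|u_0(y)|\le C|y|^{-a}$ with $a<1$. Hence $\dv u_0=0$ across the origin, $u_0\in L^1+L^\infty$, and all derivatives of $U_0=H_1*u_0$ are bounded.

Let $R=|x|\ge1$. By \eqref{far}, the far part of $\nabla^kU_0(x)$ is $O(R^{-1-k-a})$. On $B_{R/2}(x)$, homogeneity gives $|\nabla^ju_0|\le CR^{-a-j}$ for $j\le n$, and bounds the $\beta$-H\"older seminorm of $\nabla^nu_0$ by $CR^{-a-m}$. If $k\le n$, the near part is $H_1^\near*\nabla^ku_0(x)=O(R^{-a-k})$. If $k>n$, then $\nabla^{k-n}H_1^\near$ has mean zero, and the near part is bounded by
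\[
\int|\nabla^{k-n}H_1^\near(z)|\,|\nabla^nu_0(x-z)-\nabla^nu_0(x)|\,dz\le CR^{-a-m}\int\bkt z^{-4}|z|^\beta\,dz\le CR^{-a-m}.\qedhere
\]
\end{proof}

For a matrix field $F$, define
\[
TF:=\int_0^1K_{1-s}*D_s^{2a}F\,ds.
\]
For $0<s<1$ and $1\le p\le\infty$ we have
\begin{equation}\label{ends}
\|K_{1-s}\|_1\le C(1-s)^{-\frac1{2\alpha}},\qquad \|D_s^{2a}F\|_p\le s^{-\frac a\alpha}\|F\|_p.
\end{equation}
Since $\frac1{2\alpha}<1$ and $\frac a\alpha<1$, the operator $T$ is bounded on every $L^p$. Its values are divergence free. With the fixed point argument in mind, we consider the family of equations
\begin{equation}\label{IE}
U=U_0-\mu\,T(U\otimes U),\qquad 0\le\mu\le1.
\end{equation}

\begin{lemma}[Integral formulation]\label{mild}
Let $V\in H^\alpha$ be divergence free, and put $U=U_0+V$ and $u(t)=D_t^aU$. Then \eqref{IE} holds if and only if $u$ is a weak solution of
\begin{equation}\label{NSmu}
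\pa_tu+\mu\dv(u\otimes u)+\nabla\mathsf p+\Lambda^{2\alpha}u=0,\qquad t>0.
\end{equation}
In particular, $U$ is a solution profile if and only if \eqref{IE} holds with $\mu=1$.
\end{lemma}
\begin{proof}
By homogeneity, $u(t)=e^{-t\Lambda^{2\alpha}}u_0+v(t)$ with $v(t)=D_t^aV\in C((0,\infty);L^2)$. Since $V\in L^2\cap L^4$, Lemma \ref{U0} shows that $U\otimes U-U_0\otimes U_0$ and $\dv(U_0\otimes U_0)$ lie in $L^2$. So $\dv(u\otimes u)\in C((0,\infty);H^{-1})$. Divergence free test fields are dense among the divergence free fields of $H^2$, so \eqref{NSmu} is equivalent to
\[
\pa_tv+\Lambda^{2\alpha}v=-\mu\,\PP\dv(u\otimes u)\quad\text{in }H^{-2}.
\]
After a Fourier transform this is a linear ODE for $v$, and it is equivalent to
\[
v(t)=e^{-(t-t_0)\Lambda^{2\alpha}}v(t_0)-\mu\int_{t_0}^tK_{t-s}*D_s^{2a}(U\otimes U)\,ds,\qquad 0<t_0<t.
\]
Let $t_0\to0$. The first term on the right tends to zero by \eqref{trace}, and the integral converges in $L^2+L^\infty$ as in \eqref{ends}. Taking $t=1$ gives \eqref{IE}.

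Conversely, rescaling \eqref{IE} gives the last formula with $t_0=0$ and $v(0)=0$, for every $t$. The semigroup property then gives it for every $t_0$. Finally, for $\mu=1$, \eqref{NSmu} is \eqref{profile} written in the variables $(x,t)$.
\end{proof}

\section{Regularity upgrade and a first decay rate}\label{Sec3}
In this section we show that $L^p$ solutions of \eqref{IE} are smooth and decay at some algebraic rate. We use the standard interpolation inequality \cite[Appendix A]{Hor}
\begin{equation}\label{interp}
\|f\|_{C^{(1-\theta)\sigma_0+\theta\sigma_1}}\le C\|f\|_{C^{\sigma_0}}^{1-\theta}\|f\|_{C^{\sigma_1}}^{\theta},\qquad 0\le\sigma_0\le\sigma_1,\quad 0<\theta<1,
\end{equation}
which holds on $\R^2$ and on any unit disc.

\begin{lemma}[Smoothing]\label{smoothing}
The operator $T$ is bounded from $L^p$ to $L^q$ if $1\le p\le q\le\infty$ and $\frac1p-\frac1q<\frac a2$. It is also bounded from $C^\sigma$ to $C^{\sigma+a/2}$ for every $\sigma\ge0$.
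\end{lemma}
\begin{proof}
Write $I_s:=K_{1-s}*D_s^{2a}F$, and recall that $1+a=2\alpha$. Young's inequality and \eqref{ker} give
\[
\|I_s\|_q\le C(1-s)^{-\frac{1+2/p-2/q}{2\alpha}}s^{-\frac a\alpha}\|F\|_p,
\]
which is integrable in $s$. This proves the first claim.

For $s\le\frac12$ we put all derivatives on the kernel and get $\|I_s\|_{C^{\sigma+1}}\le Cs^{-a/\alpha}\|F\|_\infty$. For $s\ge\frac12$ the dilations are uniformly bounded on $C^\sigma$, so
\[
\|I_s\|_{C^{\sigma+\theta}}\le C(1-s)^{-\frac{1+\theta}{2\alpha}}\|F\|_{C^\sigma}
\]
for $\theta=0$ and $\theta=1$. By \eqref{interp} the same holds for $\theta=a/2$, and this bound is integrable.
\end{proof}

The next lemma takes the place of the weighted energy estimates.

\begin{lemma}[Decay from integrability]\label{hardy}
If $1+\frac3a<p<\infty$, then $|TF(x)|\le C\bkt x^{-1/p}\|F\|_p$.
\end{lemma}
\begin{proof}
Write $\lambda=s^{1/(2\alpha)}$. H\"older's inequality for the measure $s^{-a/\alpha}\,dz\,ds$ gives $|TF(x)|\le A^{1/p'}B^{1/p}$, where
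\[
A=\int_0^1\!\!\int_{\R^2}\big(\bkt z^{\frac2p}|K_{1-s}(z)|\big)^{p'}s^{-\frac a\alpha}\,dz\,ds,\qquad
B=\int_0^1\!\!\int_{\R^2}\bkt z^{-2}\Big|F\Big(\frac{x-z}\lambda\Big)\Big|^ps^{-\frac a\alpha}\,dz\,ds.
\]
In $A$, substitute $z=(1-s)^{1/(2\alpha)}w$. Using \eqref{ker}, $\bkt z\le\bkt w$ and $(3-\frac2p)p'=2+p'$, we get
\[
A\le C\int_0^1(1-s)^{-\frac{3p'-2}{2\alpha}}s^{-\frac a\alpha}\,ds\int_{\R^2}\bkt w^{-2-p'}\,dw.
\]
This is finite, because $p>1+\frac3a$ means $3p'-2<2\alpha$.

In $B$, substitute $z=x-\lambda y$ and use $s^{-a/\alpha}\,ds=2\alpha\lambda^{-a}\,d\lambda$. Since $\lambda^{2-a}\le1$,
\[
B\le2\alpha\int_{\R^2}|F(y)|^p\int_0^1\frac{d\lambda}{1+|x-\lambda y|^2}\,dy.
\]
The inner integral is at most $1$. Let $|x|\ge1$. If $|y|\le|x|/2$, it is at most $4|x|^{-2}$. Otherwise, extending it to all $\lambda\in\R$ bounds it by $\pi/|y|\le2\pi/|x|$. Hence $B\le C\bkt x^{-1}\|F\|_p^p$.
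\end{proof}

\begin{proposition}\label{first}
Let $2/a<p<\infty$, and let $U\in L^p$ solve \eqref{IE}. Then $U\in Y^a_\delta$ for some $\delta=\delta(\alpha,p)\in(0,a)$. The constants depend on $U$ and $\mu$ only through an upper bound for $\|U\|_p$.
\end{proposition}
\begin{proof}
Fix $0<\varepsilon<\frac a2-\frac1p$. Suppose that $U\in L^{p_1}$ with $p_1\ge p$, and put $\frac1{p_2}=\max(\frac1{p_1}-\varepsilon,0)$. Then $0\le\frac2{p_1}-\frac1{p_2}<\frac a2$, so \eqref{IE} and Lemmas \ref{U0} and \ref{smoothing} give $U\in L^{p_2}$. After finitely many steps, $U\in L^\infty$. Since $C^\sigma$ is an algebra, the same lemmas show that $U\in C^\sigma$ implies $U\in C^{\sigma+a/2}$. So all derivatives of $U$ are bounded.

Now let $q=\max(p,2+\frac3a)$ and $\delta=\frac1{2q}$, so that $2\delta<a$. As $U\otimes U\in L^q$, Lemmas \ref{U0} and \ref{hardy} give $|U(x)|\le C\bkt x^{-2\delta}$. By \eqref{interp} on $B_1(x)$,
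\[
|\nabla^kU(x)|\le C\|U\|_{L^\infty(B_1(x))}^{1/2}\|U\|_{C^{2k}}^{1/2}\le C\bkt x^{-\delta}.\qedhere
\]
\end{proof}

\section{Decay estimates of $U$ and $V$}\label{Sec4}
We now improve the rate $\delta$ to \eqref{goal}. The first lemma says that Duhamel integrals preserve the decay described by $Y^b_r$.

\begin{lemma}[Propagation of decay]\label{propagation}
Let $G\in\{H,K\}$ and $F\in Y^b_r$, where $0\le b<3$, $r\ge0$ and $b-r<2\alpha$. Then, for $|x|\ge1$ and $k\ge0$,
\[
\int_0^1\big|\nabla^k(G_{1-s}*D_s^bF)(x)\big|\,ds\le C|x|^{-\min(b+k,\,r)}.
\]
\end{lemma}
\begin{proof}
Put $R=|x|$, $\lambda=s^{1/(2\alpha)}$, $\gamma_j=\min(b+j,r)$ and $\nu=\max(1,b-r)$. Since $\nu<2\alpha$, it suffices to bound the integrand by
\begin{equation}\label{target}
C\lambda^{-\nu}(1-s)^{-\frac1{2\alpha}}R^{-\gamma_k}.
\end{equation}
The hypothesis on $F$ gives
\begin{equation}\label{dil}
|\nabla^jD_s^bF(y)|\le C\lambda^{\gamma-b-j}|y|^{-\gamma}\qquad\text{whenever }0\le\gamma\le\gamma_j.
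\end{equation}

\noindent\textbf{Far part.} Let $c=\max(b-\nu,0)$. Then $c\le\gamma_0$, $c<2$ and $b-c\le\nu$. By \eqref{dil} with $j=0$ and $\gamma=c$, and by \eqref{far}, the far part is at most $C\lambda^{-\nu}R^{-1-k-c}$. This is bounded by \eqref{target}, because
\[
1+k+c\ge1+k+b-\nu=\min(b+k,\,1+k+r)\ge\gamma_k.
\]

\noindent\textbf{Near part.} Put $j\le k$ derivatives on $D_s^bF$ and the others on the kernel. By \eqref{dil}, the near part is at most
\[
C\|\nabla^{k-j}G_{1-s}^\near\|_1\,\lambda^{\gamma_j-b-j}R^{-\gamma_j}.
\]
For $s\ge\frac12$, the choice $j=k$ gives \eqref{target}. For $s\le\frac12$ the kernel norm is bounded, and we take the least $j$ with $\gamma_j=\gamma_k$. It remains to check that $b+j-\gamma_j\le\nu$. If $j=0$, this is clear. If $j\ge1$, then $\gamma_{j-1}<\gamma_j\le r$. Hence $b+j-1=\gamma_{j-1}<\gamma_j$, and so $b+j-\gamma_j<1\le\nu$.
\end{proof}

The majorant \eqref{target} also justifies differentiation under the integral in $s$ for $|x|>1$. The second lemma shows that the Leray projection costs nothing on the nonlinear term.

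\begin{lemma}[The nonlinear term and the pressure]\label{pressure}
If $U\in Y^a_{a+m}$ is divergence free, then $\PP\dv(U\otimes U)\in Y^{2a+1}_{2a+m}$.
\end{lemma}
\begin{proof}
Let $E(z)=z/(2\pi|z|^2)$, the kernel of $\nabla\Delta^{-1}$. Then
\[
\PP\dv(U\otimes U)=\dv(U\otimes U)-E*g,\qquad g:=\pa_i\pa_j(U_iU_j)=\pa_iU_j\,\pa_jU_i.
\]
By \eqref{rules}, $\dv(U\otimes U)\in Y^{2a+1}_{2a+m}$. Since $\nabla U\in Y^{a+1}_{a+m}$ and $m\ge1$, the second expression for $g$ gives $g\in Y^{2a+2}_{2a+m+1}$. In particular $\nabla^kg\in L^1\cap L^\infty$, so $\nabla^k(E*g)=E*\nabla^kg$ is bounded.

For $R=|x|\ge1$, we use the first expression for $g$ in the far part and integrate by parts:
\[
\nabla^k(E*g)(x)=E^\near*\nabla^kg(x)+\nabla^k\pa_i\pa_jE^\far*(U_iU_j)(x).
\]
The boundary terms on a large circle of radius $\rho$ are $O(\rho^{-2a})$, so they vanish in the limit. As $\|E^\near\|_1\le CR$, the first term is at most
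\[
CR\cdot R^{-\min(2a+2+k,\,2a+m+1)}=CR^{-\min(2a+1+k,\,2a+m)}.
\]
By \eqref{far} with $d=1$, $c=2a$ and $k+2$ derivatives, the second term is at most $CR^{-2a-1-k}$.
\end{proof}

\begin{proposition}\label{decay}
Let $2/a<p<\infty$, and let $U\in L^p$ solve \eqref{IE}. Then \eqref{goal} holds, with constants that depend on $U$ and $\mu$ only through an upper bound for $\|U\|_p$. In particular, $V=U-U_0\in H^k$ for all $k$.
\end{proposition}
\begin{proof}
By Proposition \ref{first}, $U\in Y^a_\delta$ and all derivatives of $V$ are bounded. So only $|x|>1$ matters.

Suppose that $U\in Y^a_r$ with $r\ge\delta$. Then $U\otimes U\in Y^{2a}_{r+\delta}$ by \eqref{rules}. Lemma \ref{propagation}, with $G=K$ and $b=2a<2\alpha$, gives
\[
V=-\mu T(U\otimes U)\in Y^{2a}_{r+\delta}\subset Y^a_{r+\delta}.
\]
By Lemma \ref{U0}, $U\in Y^a_{\min(r+\delta,\,a+m)}$. After finitely many steps, $U\in Y^a_{a+m}$.

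Since $U$ is divergence free by \eqref{IE}, Lemma \ref{pressure} gives $N:=\PP\dv(U\otimes U)\in Y^{2a+1}_{2a+m}$. Moving $\PP\dv$ from the kernel to $U\otimes U$, we have
\[
V=-\mu\int_0^1H_{1-s}*D_s^{2a+1}N\,ds.
\]
Lemma \ref{propagation}, with $G=H$, $b=2a+1<3$ and $r=2a+m\ge b$, gives $V\in Y^{2a+1}_{2a+m}$. Every derivative of $V$ is then $O(\bkt x^{-2a-1})$, and so lies in $L^2$.
\end{proof}

\section{Existence of solutions}\label{Sec5}
We first bound $\|U\|_p$ in terms of the datum alone. This gives both existence and the uniformity of the constants in Theorem \ref{main}.

\begin{proposition}[A priori estimate]\label{apriori}
Let $2/a<p<\infty$ and $\mu\in[0,1]$. Every solution $U\in L^p$ of \eqref{IE} satisfies $\|U\|_p\le C(u_0,\alpha,p)$.
\end{proposition}
\begin{proof}
Define $q$ by $\frac1q=\frac1p+\frac12$, so that $\frac1\alpha<q<2$. Let $\Omega=\curl U$. By Proposition \ref{decay}, $\Omega$ and all its derivatives are $O(\bkt y^{-2\alpha})$, and hence lie in $L^q\cap L^2$. By Lemma \ref{mild}, the vorticity $\omega(t)=D_t^{2\alpha}\Omega$ of $u(t)=D_t^aU$ solves
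\begin{equation}\label{vort}
\pa_t\omega+\mu\,u\cdot\nabla\omega+\Lambda^{2\alpha}\omega=0,\qquad t>0.
\end{equation}
The last two terms are dilates of fixed functions in $L^q\cap L^2$. So $\omega\in C^1((0,\infty);L^q\cap L^2)$, which justifies the time derivatives below. In the rest of the proof, $C$ and $C_0$ are independent of $U$ and $\mu$.

\smallskip
\noindent\textbf{Step 1: A bound in $L^1+L^q$.} Let $\Phi(z)=\int_0^{|z|}\min(\zeta,1)^{q-1}\,d\zeta$. This function is convex, $C^1$ and comparable to $\min(|z|,|z|^q)$, and $|\Phi'(z)|\le|z|^{q-1}$. Multiply \eqref{vort} by $\Phi'(\omega)$ and integrate. The transport term vanishes. Symmetrizing the singular integral for $\Lambda^{2\alpha}$ gives, with some $c_\alpha>0$,
\[
\frac d{dt}\int\Phi(\omega)\,dx=-c_\alpha\iint\frac{(\omega(x)-\omega(y))\big(\Phi'(\omega(x))-\Phi'(\omega(y))\big)}{|x-y|^{2+2\alpha}}\,dx\,dy\le0.
\]
Lemma \ref{U0} gives $|\curl U_0(y)|\le C_0|y|^{-2\alpha}$. Proposition \ref{decay} gives $|\curl V(y)|\le C_U\bkt y^{-2\alpha-a}$, where $C_U$ may depend on $U$. Therefore
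\[
|\omega(x,t)|\le\big(C_0+C_U\bkt{x/t^{\frac1{2\alpha}}}^{-a}\big)|x|^{-2\alpha}.
\]
For every $M$, the function $\Phi(M|x|^{-2\alpha})$ is integrable, because $2\alpha<2<2\alpha q$. So dominated convergence removes $C_U$ as $t\to0$:
\[
\int\Phi(\Omega)\,dx\le\limsup_{t\to0}\int\Phi(\omega(x,t))\,dx\le\int\Phi(C_0|x|^{-2\alpha})\,dx\le C.
\]
With $\Omega_1=\Omega\mathbf 1_{\{|\Omega|>1\}}$ and $\Omega_2=\Omega-\Omega_1$, this says that
\begin{equation}\label{split}
\|\Omega_1\|_1\le C,\qquad \|\Omega_2\|_2^2\le\|\Omega_2\|_q^q\le C.
\end{equation}

\noindent\textbf{Step 2: A bound in $L^2$.} Equation \eqref{vort} gives $\frac d{dt}\|\omega\|_2^2=-2\|\Lambda^\alpha\omega\|_2^2$, while scaling gives $\|\omega(t)\|_2^2=t^{\frac1\alpha-2}\|\Omega\|_2^2$. Comparing the two at $t=1$,
\[
\|\Lambda^\alpha\Omega\|_2^2=\Big(1-\frac1{2\alpha}\Big)\|\Omega\|_2^2\le\frac12\|\Omega\|_2^2.
\]
So the frequencies $|\xi|\ge1$ carry at most half of $\int|\widehat\Omega|^2$. By \eqref{split},
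\[
\|\Omega\|_2\le C\|\widehat\Omega\|_{L^2(B_1)}\le C\big(\|\Omega_1\|_1+\|\Omega_2\|_2\big)\le C.
\]

\noindent\textbf{Conclusion.} We now have $\|\Omega\|_q^q\le\|\Omega\|_2^2+\|\Omega_2\|_q^q\le C$. By the Hardy-Littlewood-Sobolev inequality, convolution with $|z|^{-1}$ maps $L^q$ to $L^p$, so the Biot-Savart field of $\Omega$ has $L^p$ norm at most $C$. Its difference from $U$ is harmonic and lies in $L^p$, hence vanishes.
\end{proof}

\begin{proposition}\label{existence}
If $2+\frac6a<p<\infty$, then \eqref{IE} with $\mu=1$ has a solution $U\in L^p$.
\end{proposition}
\begin{proof}
By Lemma \ref{smoothing}, $T:L^{p/2}\to L^p$ is bounded. We claim that it is compact. By the Kolmogorov-Riesz theorem \cite[Corollary 4.27]{Brezis}, it suffices to show that the image of the unit ball has uniformly small tails and is equicontinuous under translations in $L^p$. Let $\|F\|_{p/2}\le1$. Lemma \ref{hardy} with exponent $p/2$ gives
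\[
\int_{|x|>R}|TF|^p\,dx\le CR^{-1}\|TF\|_{p/2}^{p/2}\le CR^{-1}.
\]
Young's inequality gives
\[
\|TF(\cdot+h)-TF\|_p\le\int_0^1\|K_{1-s}(\cdot+h)-K_{1-s}\|_{p'}\,s^{-\frac a\alpha}\,ds.
\]
The right side tends to zero as $h\to0$ by dominated convergence, since $\|K_{1-s}\|_{p'}\,s^{-a/\alpha}$ is integrable by \eqref{ker}. This proves the claim.

Thus $\mathcal N(V):=-T\big((U_0+V)\otimes(U_0+V)\big)$ is a continuous map of $L^p$ to itself that sends bounded sets to relatively compact sets. The Leray-Schauder theorem \cite[Theorem 11.3]{GT} states that such a map has a fixed point if the solutions of $V=\mu\mathcal N(V)$, $0\le\mu\le1$, form a bounded set. They do, by Proposition \ref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), take $p=3+\frac6a$ and the solution $U$ given by Proposition \ref{existence}. By Proposition \ref{decay}, $U-U_0\in H^\alpha$. By Lemma \ref{mild}, $U$ is a solution profile, and by \eqref{trace} the corresponding solution has datum $u_0$.

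For (ii), take $p=\frac2{1-\alpha}$. Then $H^\alpha\subset L^p$, and the condition $\alpha>\frac23$ is exactly $p>\frac2a$. By Lemmas \ref{U0} and \ref{mild}, every solution profile lies in $L^p$ and solves \eqref{IE} with $\mu=1$.

In both cases Proposition \ref{apriori} gives $\|U\|_p\le C(u_0,\alpha)$. Proposition \ref{decay} then gives smoothness, \eqref{estU} and \eqref{estV}, with constants depending only on $u_0$, $k$, $\alpha$ and $m$.
\end{proof}

\appendix
\section{Appendix: Proof of the kernel bounds}\label{App}
\begin{proof}[Proof of Lemma \ref{kernel}]
The second bound in \eqref{ker} follows by integrating the first. With $\ell=t^{1/(2\alpha)}\le1$ we have $K_t=\ell^{-3}K_1(\cdot/\ell)$ and $H_t=\ell^{-2}H_1(\cdot/\ell)$. So it suffices to treat $t=1$.

Let $\tau_0$ be one of the symbols
\[
\xi_l\Big(\delta_{ij}-\frac{\xi_i\xi_j}{|\xi|^2}\Big)e^{-|\xi|^{2\alpha}},\qquad e^{-|\xi|^{2\alpha}}-e^{-|\xi|^2}.
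\]
Up to a constant factor, the first is an entry of $\widehat{K_1}$. The second differs from $\widehat{H_1}$ by a Schwartz function. Let $\tau$ be the product of $\tau_0$ and a monomial of degree $k$. Since $2\alpha>1$, we have $|\nabla^j\tau(\xi)|\le C_j|\xi|^{1+k-j}$ for $\xi\ne0$ and all $j$. Also, $\tau$ and its derivatives decay rapidly at infinity. In particular, $\mathcal F^{-1}\tau$ is bounded.

For $|x|\ge1$, split $\tau$ using the cutoff $\chi(|x|\xi)$, and integrate by parts $k+4$ times in the outer piece. This gives
\[
|\mathcal F^{-1}\tau(x)|\le C\int_{|\xi|\le1/|x|}|\xi|^{1+k}\,d\xi+C|x|^{-k-4}\int_{|\xi|\ge1/(4|x|)}|\xi|^{-3}\,d\xi\le C|x|^{-3-k}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AB} D.~Albritton and Z.~Bradshaw. Non-decaying solutions to the critical surface quasi-geostrophic equations with symmetries. arXiv:2011.10856.

\bibitem{AGKR} D.~Albritton, J.~Guillod, M.~Korobkov, and X.~Ren. Forward self-similar solutions to the 2D Navier-Stokes equations. arXiv:2601.03161.

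\bibitem{BP} Z.~Bradshaw and P.~Phelps. Spatial decay of discretely self-similar solutions to the Navier-Stokes equations. arXiv:2202.08352.

\bibitem{Bran} L.~Brandolese. Fine properties of self-similar solutions of the Navier-Stokes equations. \emph{Arch. Ration. Mech. Anal.} 192 (2009).

\bibitem{Brezis} H.~Brezis. \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}. Springer, 2011.

\bibitem{Choi} H.~Choi. Self-similar solutions of the two-dimensional incompressible Euler equation from large initial data. arXiv:2607.19700.

\bibitem{Con} P.~Constantin. Local formulae for the hydrodynamic pressure and applications. \emph{Russian Math. Surveys} 69 (2014).

\bibitem{CC} A.~C\'ordoba and D.~C\'ordoba. A maximum principle applied to quasi-geostrophic equations. \emph{Comm. Math. Phys.} 249 (2004).

\bibitem{GMO} Y.~Giga, T.~Miyakawa, and H.~Osada. Two-dimensional Navier-Stokes flow with measures as initial vorticity. \emph{Arch. Ration. Mech. Anal.} 104 (1988).

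\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{GLX} C.~Gui, H.~Liu, and C.~Xie. On the forward self-similar solutions to the two-dimensional Navier-Stokes equations. arXiv:2601.03833.

\bibitem{Hor} L.~H\"ormander. The boundary problems of physical geodesy. \emph{Arch. Ration. Mech. Anal.} 62 (1976).

\bibitem{HS} T.~Y.~Hou and P.~Song. Forward self-similar solutions to the 2D hypodissipative Navier-Stokes equations. arXiv:2603.12497.

\bibitem{JS} H.~Jia and V.~\v Sver\'ak. Local-in-space estimates near initial time for weak solutions of the Navier-Stokes equations and forward self-similar solutions. \emph{Invent. Math.} 196 (2014).

\bibitem{Kato} T.~Kato. Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions. \emph{Math. Z.} 187 (1984).

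\bibitem{LMZ19} B.~Lai, C.~Miao, and X.~Zheng. Forward self-similar solutions of the fractional Navier-Stokes equations. \emph{Adv. Math.} 352 (2019).

\bibitem{LMZ21} B.~Lai, C.~Miao, and X.~Zheng. Global regularity of weak solutions to the generalized Leray equations and its applications. \emph{Trans. Amer. Math. Soc.} 374 (2021).

\bibitem{LMZ26} B.~Lai, C.~Miao, and X.~Zheng. Forward self-similar solutions of the Navier-Stokes equations in $\R^n$. arXiv:2609.33316.

\bibitem{LZZ} B.~Lai, R.~Zhang, and X.~Zheng. Smooth forward self-similar solutions of the incompressible Navier-Stokes equations in high dimensions. arXiv:2611.22463.

\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958).
\end{thebibliography}

\end{document}
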